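\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\nub}{\bm{\nu}}
\newcommand{\rf}[1]{($^{#1}$)}
\newcommand{\head}[1]{\bigskip{\em #1} --}
\newcommand{\thm}[2]{\medskip\noindent{\em Theorem #1:} $\ll$ #2 $\gg$\medskip}

\begin{document}

\begin{center}
{\large\bf The Tolman ``Antitelephone'' with Recoil and with $N$ Devices:\\
How Far Tachyon Mechanics Solves It}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract --} Recami argued that two bodies cannot form an antitelephone if each absorbs and emits its tachyons ``intrinsically'', that is, in its own rest frame. We determine how far this protection extends when the tachyon speeds relative to the bodies are below a given $V$, with $c<V\le\infty$. With recoil treated exactly, two bodies are protected for all values of their masses if and only if $V\le 3c$. A stronger invariant absorption condition protects them for every $V$. Under that condition we give a necessary and sufficient criterion for a loop through any number $N$ of bodies, with arbitrary velocities in three dimensions. It yields the exact threshold on their laboratory speed for every $N$. It also yields the exact threshold on the relative speed of consecutive bodies for $N=3$ and for every even $N$. For the other odd $N$ the latter threshold is fixed up to a relative error $O(N^{-2})$.

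\head{Introduction.} Several recent papers\rf{1} have returned to the relation between faster-than-light signals and causal loops, in the language of causal models and no-signalling conditions. The oldest instance of that relation is Tolman's antitelephone.\rf{2} For two devices with relative speed $u$, each emitting at speed $V$ in its own frame, the reply can precede the message when $u>2V/(1+V^2)$.\rf{3} (We set $c=1$.)

Recami\rf{4} objected that in this arrangement the supposed receiver does not, in its own frame, absorb anything. Using the two-body kinematics of ref.\rf{5}, he showed for two devices in uniform motion that the reply comes after the message once all emissions and absorptions are required to be ``intrinsic''.

That requirement is known not to exclude all closed chains of several observers. The standard example is Pirani's,\rf{6} and the meaning of such cycles was debated by Parmentola and Yee and by Rolnick.\rf{7} It is also known that no loop can occur if all signals run forward in time in one preferred frame.\rf{8} We claim neither of these facts, nor the mere existence of loops with three or four observers.

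Our aim is to find the boundary between the possible and the impossible arrangements, which to our knowledge has not been done. Three points should be stressed: \ (i) the conservation laws that define ``intrinsic'' processes also make the devices recoil, and this changes the answer already for two bodies (Theorem 1); \ (ii) for any number of bodies with given velocities, a single Lorentz invariant decides whether a loop can be built (Theorem 2); \ (iii) the resulting thresholds (Theorems 3 and 4) hold against {\em all} arrangements in three space dimensions, with no symmetry assumed. Only subluminal frames are used.

\head{Tachyon mechanics.} The signature is $(+,-,-,-)$. All tachyons have the same real mass $m>0$ and four-momentum $p=mn$, with $n\cdot n=-1$. The displacement of a tachyon from sender to receiver is a positive multiple of $p$. Its energy and its time of flight therefore change sign together, as the switching procedure requires.\rf{4}

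Fix $V$, with $1<V\le\infty$, and put
\begin{equation}
\tanh\alpha=1/V,\qquad s\equiv\sinh\alpha=(V^2-1)^{-1/2}.
\end{equation}
In the frame with four-velocity $U$, a tachyon has positive energy and speed below $V$ exactly when $n\cdot U>s$. A finite $V$ thus amounts to an energy threshold $ms$. The value $V=\infty$ is the case of ref.\rf{4}, apart from tachyons of exactly zero energy.

We call {\em relay} an ordinary body that absorbs a tachyon $p_{\rm in}$, moves freely for a positive proper time, and then emits a tachyon $p_{\rm out}$. Its successive four-momenta are
\begin{equation}
P^-=P-p_{\rm in},\qquad P=MU,\qquad P^+=P-p_{\rm out}.
\end{equation}
By its mass and four-velocity we always mean the intermediate ones, $M$ and $U$. Define
\[
\mu=m/M,\qquad \sinh a=U\cdot n_{\rm in},\qquad \sinh b=U\cdot n_{\rm out}.
\]
In the frame $U$, the vector $P^-$ has energy $M-m\sinh a$ and momentum of modulus $m\cosh a$, and similarly for $P^+$. Hence both are future timelike if and only if
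\begin{equation}\label{exist}
\mu<e^{-a},\qquad \mu<e^{-b}.
\end{equation}
The invariant jumps of the squared rest mass at absorption and at emission are
\begin{equation}\label{jumps}
\Delta_{\rm a}=m^2+2Mm\sinh a,\qquad \Delta_{\rm e}=-m^2-2Mm\sinh b .
\end{equation}

Ref.\rf{4} judges each process in the rest frame that the body has just {\em before} it. For the emission this frame is $U$. For the absorption it is the rest frame of $P^-$. There the tachyon has energy $m(M\sinh a+m)/M^-$ and momentum $mM\cosh a/M^-$, where $M^-$ is the initial mass. The absorption is thus intrinsic, at a speed below $V$, when $(\sinh a+\mu)/\cosh a>\tanh\alpha$. We accordingly call a relay {\em intrinsic} if
\begin{equation}\label{intr}
\sinh(\alpha-a)<\mu\cosh\alpha,\qquad b>\alpha .
\end{equation}
For $V=\infty$ these are Recami's conditions $\Delta_{\rm a}>-m^2$ and $\Delta_{\rm e}<-m^2$.

Notice that (\ref{intr}) can allow $a<0$: the recoil may carry the body into a frame in which the tachyon it has just absorbed is switched. We call a relay {\em strict} if
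\begin{equation}\label{strict}
a>\alpha,\qquad b>\alpha .
\end{equation}
For $V=\infty$ the first inequality reads $\Delta_{\rm a}>+m^2$.

Every strict relay is intrinsic. Conversely, an intrinsic relay with $\mu\le\mu_0$ satisfies (\ref{strict}) with $\alpha$ replaced by
\begin{equation}\label{shift}
\alpha'=\alpha-\operatorname{arsinh}(\mu_0\cosh\alpha).
\end{equation}
The two notions therefore merge for very heavy bodies.

\head{The paradox.} Take $N$ relays, with indices modulo $N$, and let relay $i$ send the tachyon $mn_i$ to relay $i+1$. We call this flight {\em link} $i$. We have an antitelephone, or {\em loop}, when the last tachyon reaches relay 1 before that relay has sent the first one. This means
\begin{equation}\label{loop}
\sum_{i=1}^N(\lambda_i n_i+\tau_iU_i)=0,\qquad \lambda_i>0,\quad\tau_i>0,
\end{equation}
where $\lambda_in_i$ are the flights and $\tau_i$ the proper waiting times. The builder is free to choose where the bodies are placed. Since (\ref{loop}) is homogeneous, any required dead time can be met by enlarging the apparatus.

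Here is a loop with only two bodies, A and B, written in a single frame with components $(t,x)$. Take $m^2=99$, $p_1=(-1,10)$ and $p_2=(-1,-10)$. Let the four-momenta evolve as follows:
\[
\begin{array}{ll}
\mbox{B absorbs 1, then emits 2:}&(16,-8)\to(15,2)\to(16,12),\\
\mbox{A absorbs 2, then emits 1:}&(16,8)\to(15,-2)\to(16,-12).
\end{array}
\]
Four-momentum is conserved at all four vertices. For each body the squared mass runs through $192,\ 221,\ 112$. Hence $\Delta_{\rm a}=29>-m^2$ and $\Delta_{\rm e}=-109<-m^2$. By Theorems 1 and 2 of ref.\rf{4}, both absorptions and both emissions are intrinsic.

Nevertheless, starting from the emission by A, the displacements $15p_1$, $(15,2)$, $15p_2$, $(15,-2)$ give
\[
(0,0)\to(-15,150)\to(0,152)\to(-15,2)\to(0,0).
\]
Body A absorbs the reply a proper time $\sqrt{221}$ {\em before} it sends the message. We must therefore ask when tachyon mechanics does forbid (\ref{loop}).

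\head{The solution: two bodies.} For $N=2$, eq.(\ref{loop}) says that $\lambda_1n_1+\lambda_2n_2=-Z$, with $Z$ future timelike. Put $g=n_1\cdot n_2$. From $Z^2>0$ we get $2\lambda_1\lambda_2g>\lambda_1^2+\lambda_2^2$, so that $g>1$. Then
\[
(n_1+n_2)^2=2(g-1)>0,\qquad (n_1+n_2)\cdot Z=-(\lambda_1+\lambda_2)(g-1)<0 .
\]
Thus $n_1+n_2$ is past timelike, and its product with either four-velocity is negative. At {\em each} body, by (\ref{jumps}),
\begin{equation}\label{ab}
a+b<0,\qquad\mbox{that is,}\qquad \Delta_{\rm a}-\Delta_{\rm e}<2m^2 .
\end{equation}
If the relay is intrinsic, then $-a>b>\alpha$, and (\ref{intr}) gives $\mu\cosh\alpha>\sinh2\alpha$. Together with (\ref{exist}), this yields
\begin{equation}\label{window}
2\sinh\alpha<\mu<e^{-\alpha}.
\end{equation}

Conversely, let both masses satisfy (\ref{window}). Choose $b>\alpha$ and $\theta>0$, put $\eta=b+\theta$, and take
\[
n_{1,2}=(-\sinh\theta,\ \pm\cosh\theta),\qquad U_{\rm B,A}=(\cosh\eta,\ \pm\sinh\eta).
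\]
Each body then has emission parameter $b$ and absorption parameter $a=-b-2\theta$. By (\ref{window}), conditions (\ref{exist}) and (\ref{intr}) hold when $b-\alpha$ and $\theta$ are small enough. Eq.(\ref{loop}) holds with equal $\lambda$'s and equal $\tau$'s such that $\lambda\sinh\theta=\tau\cosh\eta$.

Finally, the interval (\ref{window}) is non-empty exactly when $e^{2\alpha}=(V+1)/(V-1)<2$, that is, when $V>3$. We have proved:

\thm{1}{Two intrinsic relays of given masses can form a loop if and only if each mass $M$ satisfies
\[
\frac{2}{\sqrt{V^2-1}}<\frac mM<\sqrt{\frac{V-1}{V+1}}\ .
\]
Such masses exist if and only if $V>3$. For $V=\infty$, all masses $M>m$ qualify. Whatever $V$ is, no loop exists if $\Delta_{\rm a}-\Delta_{\rm e}\ge2m^2$ for at least one of the two bodies, and in particular if one of them is strict.}

\head{The solution: any number of bodies.} From now on the relays are strict. The condition on link $i$ is then
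\begin{equation}\label{adm}
n_i\cdot U_i>s,\qquad n_i\cdot U_{i+1}>s .
\end{equation}
Every solution of (\ref{loop}) and (\ref{adm}) is realized, with exact conservation of four-momentum, by any masses large enough for (\ref{exist}). The loops found below are therefore also loops of intrinsic relays. The impossibility statements carry over to intrinsic relays on replacing $\alpha$ by the $\alpha'$ of (\ref{shift}), provided $\alpha'\ge0$.

Let $C_i$ be the set of four-vectors $d$ such that $d^0>|\bm d|/V$ in both frames $U_i$ and $U_{i+1}$. It is an open convex cone containing all future timelike and future null vectors. The flights allowed by (\ref{adm}) are its spacelike elements. Such elements always exist, close to any future null vector.

In a given frame, write $U_i=(\sqrt{1+\x_i^2},\,\x_i)$. We first show that a loop can be built whenever there are a non-empty set $J$ of links, unit three-vectors $\nub_j$ and weights $\kappa_j>0$ such that
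\begin{equation}\label{cert}
\sum_{j\in J}\kappa_j\nub_j=0,\qquad \nub_j\cdot\x_j>s,\qquad \nub_j\cdot\x_{j+1}>s\qquad(j\in J).
\end{equation}
Indeed, $(0,-\nub_j)$ satisfies (\ref{adm}). For small $\epsilon>0$ the flights $d_j=\kappa_j(-\epsilon,-\nub_j)$ are therefore allowed, and their sum is past timelike. Add allowed flights for the other links, and positive waiting times, all so short that the total is still a past timelike vector $-Z$.

In the rest frame of $Z$, the time components of the flights add up to less than $-Z^0$. We can thus raise the negative ones by a total amount $Z^0$ while keeping them negative. Each modified flight remains spacelike. It also remains in its cone $C_i$, because we have added a future timelike vector to it. Now (\ref{loop}) holds.

Next, in the frame with four-velocity $W$, let $\y_i$ be the point of the straight segment $[\x_i,\x_{i+1}]$ nearest to the origin. Define the Lorentz invariant
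\begin{equation}\label{S}
S=\min_W\ \max_i|\y_i| .
\end{equation}
The minimum exists. In fact $|\y_i|^2$ is the least value of $(Y\cdot W)^2-Y^2$ as $Y$ runs over the compact segment $[U_i,U_{i+1}]$ of future timelike vectors. It is therefore continuous in $W$ and diverges as $W$ goes to infinity. Call a minimizing frame {\em central}. In such a frame let $Y_i$ be the point of $[U_i,U_{i+1}]$ with spatial part $\y_i$. By convexity, $Y_i^0\ge\sqrt{1+\y_i^2}$.

Suppose $S\le s$. If an allowed $n_i$ had time component $-\sinh\chi\le0$ in the central frame, then
\[
s<n_i\cdot Y_i\le|\y_i|\cosh\chi-\sqrt{1+\y_i^2}\,\sinh\chi
=\sinh(\operatorname{arsinh}|\y_i|-\chi)\le s ,
\]
which is absurd. All terms of (\ref{loop}) thus have positive time component, and there is no loop.

Now suppose $S>0$, and consider in the central frame the links with $|\y_j|=S$. The origin must lie in the convex hull of these $\y_j$. Otherwise some $\bm e$ would have $\bm e\cdot\y_j>0$ for all of them. A boost of small velocity $\epsilon\bm e$ would turn the spatial part of $Y_j$ into $\y_j-\epsilon Y_j^0\bm e+O(\epsilon^2)$, which is shorter. The other links would stay below $S$, contradicting (\ref{S}).

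By Carath\'eodory's theorem, a point in the convex hull of a subset of $\mathbb R^3$ is a convex combination of at most four of its points. There is thus a set $J$ of two, three or four links, which we call {\em critical}, and there are weights $\kappa_j>0$, such that
\begin{equation}\label{crit}
\sum_{j\in J}\kappa_j\nub_j=0,\qquad \nub_j\cdot\x_j\ge S,\qquad \nub_j\cdot\x_{j+1}\ge S,\qquad \nub_j\equiv\y_j/S .
\end{equation}
The inequalities hold because $\y_j$ is the nearest point of its segment. If $S>s$, then (\ref{crit}) implies (\ref{cert}). Hence:

\thm{2}{Strict relays with four-velocities $U_1,\dots,U_N$ can be arranged in a loop, in that order, if and only if
\[
S>(V^2-1)^{-1/2}.
\]
When they cannot, there is one inertial frame in which every allowed tachyon, on every link, travels forward in time.}

Two consequences are immediate. For $N=2$ the choice $W=U_1$ gives $S=0$, which is Recami's result. Also, repeating a four-velocity in the list cannot lower $S$, so that a loop with $N$ bodies gives one with $N+1$ bodies and the same velocities.

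\head{The solution: the thresholds.} We now maximize $S$ under each of two restrictions. The first is that all bodies have speed at most $w$ in some laboratory. There $|\x_i|\le R\equiv w/\sqrt{1-w^2}$. The second is that consecutive bodies have relative speed at most $u=\tanh\delta$, with $\delta>0$. This means $U_i\cdot U_{i+1}\le\cosh\delta$.

Recall that the relative rapidity $\rho$, defined by $\cosh\rho=U\cdot U'$, is the distance in hyperbolic velocity space. Let $\psi$ be the angle between $\x$ and $\x'$. From $\sqrt{(1+\x^2)(1+\x'^2)}\ge1+|\x||\x'|$ we get
\begin{equation}\label{angle}
\sinh(\rho/2)\ge\sqrt{|\x||\x'|}\ \sin(\psi/2),
\end{equation}
with equality when $|\x|=|\x'|$.

\medskip
a) {\em Three bodies.} Let $S>0$ and work in the central frame. Any two links share a body, so by (\ref{crit}) their $\nub$'s cannot be opposite. All three links are therefore critical.

The origin lies in the convex hull of the $\y_j$, hence in that of the $\x_i$. Write $\sum q_i\x_i=0$, with $q_i\ge0$ and $\sum q_i=1$. Multiplying by the $\nub$ of the link that does not involve body $i$, we find $q_i|\x_i|\ge(1-q_i)S$. Summing over $i$ gives $\sum q_i|\x_i|\ge2S$.

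The vector $Q=\sum q_iU_i$ has no spatial part, so by convexity
\begin{equation}\label{Q}
\sqrt{Q^2}=\sum q_i\sqrt{1+\x_i^2}\ \ge\ \sqrt{1+4S^2}.
\end{equation}
Under the first restriction, $\sqrt{Q^2}\le Q\cdot T\le\sqrt{1+R^2}$, where $T$ is the four-velocity of the laboratory. Under the second,
\[
Q^2\le1+(\cosh\delta-1)\Big(1-\sum q_i^2\Big)\le1+\tfrac43\sinh^2(\delta/2).
\]
Comparison with (\ref{Q}) gives, respectively,
\begin{equation}\label{three}
S\le R/2,\qquad\qquad S\le\sinh(\delta/2)/\sqrt3 .
\end{equation}
Both bounds are sharp. Put the $\x_i$ at the vertices of an equilateral triangle centred at the origin, with circumradius $R$. Then $\sinh(\delta/2)=\sqrt3R/2$ by (\ref{angle}), and the outward normals to the sides satisfy (\ref{cert}) whenever $R/2>s$.

\medskip
b) {\em Four or more bodies of bounded laboratory speed.} Taking $W=T$ in (\ref{S}) gives $S\le R$. Conversely, let $\x_1=\x_2=R\bm e$, with $\bm e$ a unit vector, and let all the other $\x_i$ equal $-R\bm e$. Links 1 and 3 then satisfy (\ref{cert}) whenever $R>s$.

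Rewriting $R/2>s$ and $R>s$ in terms of speeds, we obtain:

\thm{3}{A loop of $N$ strict relays with laboratory speeds at most $w$ never exists for $N=2$. For $N=3$ it exists if and only if $w>2/\sqrt{V^2+3}$. For $N\ge4$ it exists if and only if $w>1/V$.}

c) {\em Bounded relative speed, $N=2k+2$.} Fix an allowed $n$ on one link, and put $\sinh\beta_j=n\cdot U_j$ for every body. We can write $U_j=-n\sinh\beta_j+\hat U_j\cosh\beta_j$, where $\hat U_j$ is a four-velocity orthogonal to $n$. Since $\hat U_j\cdot\hat U_{j+1}\ge1$, it follows that
\[
U_j\cdot U_{j+1}\ge\cosh(\beta_j-\beta_{j+1}),\qquad\mbox{so that}\qquad|\beta_j-\beta_{j+1}|\le\delta .
\]
At the two ends of the chosen link $\beta>\alpha$. Moving away from it by $k$ steps on each side, we meet every other body exactly once. Therefore
\begin{equation}\label{sum}
n\cdot\sum_jU_j>2\sum_{l=0}^k\sinh(\alpha-l\delta)
=2\sinh\Big(\alpha-\frac{k\delta}2\Big)\sum_{l=0}^k\cosh\Big(\frac{k\delta}2-l\delta\Big),
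\end{equation}
where we have paired $l$ with $k-l$. If $k\delta\le2\alpha$, all allowed tachyons thus go forward in time in the rest frame of $\sum U_j$, and there is no loop.

If instead $k\delta>2\alpha$, take collinear velocities with rapidities $-k\delta/2+l\delta$, in the order $l=0,1,\dots,k,k,\dots,1,0$. The two links that join equal velocities have $\x=\pm\sinh(k\delta/2)\,\bm e$, and they satisfy (\ref{cert}).

\medskip
d) {\em Bounded relative speed, $N=2k+3$, with $k\ge1$ and $V$ finite.} We first prove that
\begin{equation}\label{odd}
\sinh(k\delta/2)\ge c_k\,S,\qquad c_k\equiv\cos\frac{\pi}{k+2}.
\end{equation}
This is trivial unless $\sinh(k\delta/2)=S\sin\omega$ with $0<\omega<\pi/2$, which we now assume.

In the central frame, the bodies at the ends of critical links have $|\x|\ge S$. Suppose two of them are $l\le k$ links apart. By (\ref{angle}), the convexity of $\sinh$ and the concavity of $\sin$, the angle $\psi$ between their $\x$'s obeys
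\begin{equation}\label{step}
\sin\frac\psi2\le\frac{\sinh(l\delta/2)}S\le\frac lk\sin\omega\le\sin\frac{l\omega}k,
\qquad\mbox{so that}\qquad \psi\le l\,\frac{2\omega}k .
\end{equation}

Join the critical directions $\nub_j$, in cyclic order, by shortest arcs of the unit sphere. A closed spherical curve of length less than $2\pi$ lies in an open hemisphere.\rf{9} Since $\sum\kappa_j\nub_j=0$, our arcs have total length at least $2\pi$. Each $\nub_j$ lies on the shortest arc between the directions of $\x_j$ and $\x_{j+1}$. By the triangle inequality, we may therefore bound our arcs by passing through the ends of the critical links.

Call {\em gap} the run of links, possibly empty, between two successive critical links. There are two cases.

1) Every gap has at most $k$ links. Applying (\ref{step}) to each gap and to each critical link, we get $2\pi\le(2k+3)\,2\omega/k$.

2) Some gap has at least $k+1$ links. Discard the arc that crosses it, whose length is at most $\pi$. At most $k+2$ links lie outside that gap, and at least two of them are critical, so every other gap has at most $k$ links. Then (\ref{step}) gives $\pi\le(k+2)\,2\omega/k$.

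In both cases $\omega\ge k\pi/(2k+4)=\pi/2-\pi/(k+2)$, which proves (\ref{odd}). By Theorem 2, a loop therefore requires $\sinh(k\delta/2)>c_k\sinh\alpha\ge\sinh(c_k\alpha)$, and hence $k\delta>2c_k\alpha$.

For the opposite bound, put $\delta_0=2\alpha/k$ and define $r$ and $\gamma$ by
\[
r\cos\gamma=s,\qquad r\sin\gamma=\sinh(\delta_0/2),\qquad 0<\gamma\le\pi/4 .
\]
Place five points $\x$ on a circle of radius $r$ about the origin, at polar angles $0$, $\pm2\gamma$, $\pm(\pi-\gamma)$. Three sides of this pentagon subtend the angle $2\gamma$, and by (\ref{angle}) they have relative rapidity $\delta_0$. They lie at distance $s$ from the origin. Their normals, at angles $\pm\gamma$ and $\pi$, have a vanishing positive combination. The other two sides subtend $\pi-3\gamma$. Their rapidity is below $k\delta_0$, because $r\cos(3\gamma/2)<s=\sinh(k\delta_0/2)$.

Now decrease $\gamma$ slightly at fixed $r$. The first three sides acquire rapidity below $\delta_0$ and satisfy (\ref{cert}). The other two stay below $k\delta_0$, and we divide each of them into $k$ equal steps along a geodesic of velocity space. This gives a loop of $5+2(k-1)=N$ bodies in which all consecutive rapidities are below $\delta_0$.

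Collecting a), c) and d), we have:

\thm{4}{Consider $N$ strict relays, consecutive ones having relative speed at most $u=\tanh\delta$.

(i) For $N=3$ a loop exists if and only if $\sinh(\delta/2)>\sqrt3\,\sinh\alpha$, that is,
\[
u>\frac{2\sqrt{3(V^2+2)}}{V^2+5}\ .
\]

(ii) For every even $N$ a loop exists if and only if
\[
(N-2)\operatorname{artanh}u>4\operatorname{artanh}(1/V).
\]

(iii) For odd $N\ge5$ and finite $V$, the infimum $\delta_N$ of the values of $\delta$ that admit a loop satisfies
\[
\frac{4\alpha}{N-3}\,\cos\frac{2\pi}{N+1}\ \le\ \delta_N\ <\ \frac{4\alpha}{N-3}\ .
\]}

For $N=4$, statement (ii) gives the familiar value $u>2V/(1+V^2)$ of refs.\rf{3}, and shows that no arrangement of four strict relays in space can improve on it. For $N=6$ it gives $u>1/V$.

Statement (ii) also tells us how many bodies are needed for given $u$ and $V$. Let $K$ be the integer part of $2\alpha/\delta$. No loop exists with $2K+2$ bodies, hence none with fewer, while one exists with $2K+4$. The least number of strict relays in an antitelephone is therefore
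\begin{equation}
N_{\min}=2K+3\quad\mbox{or}\quad 2K+4,\qquad
K=\left\lfloor\frac{2\operatorname{artanh}(1/V)}{\operatorname{artanh}u}\right\rfloor .
\end{equation}
We have not found the exact value of $\delta_N$ in case (iii), which would decide between these two numbers in general.

\head{The moral.} There are two lessons. \ i) The rest frame of an absorber is not the same before and after the absorption. If only the earlier frame is consulted, two bodies of suitable masses form an antitelephone as soon as $V>3$. Replacing $\Delta_{\rm a}>-m^2$ by $\Delta_{\rm a}>+m^2$ makes the two-body solution exact, recoil included. \ ii) For a chain of strict relays with given velocities, a common frame in which all allowed signals advance is necessary for safety, as well as sufficient. Two such relays always supply that frame themselves. A longer chain supplies it exactly when $S\le s$.

All the conditions used are Lorentz invariant, so none of our loops comes from mixing the descriptions of different observers. The results are kinematical: they say which histories the conservation laws and the intrinsic conditions permit. A theory that is to exclude loops above these thresholds needs a further assumption, such as a preferred frame.

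\bigskip
\noindent{\bf References}

\begin{enumerate}
\item M. Eckstein, T. Miller, R. Horodecki, R. Ramanathan and P. Horodecki, arXiv:2512.23702; M. Grothus and V. Vilasini, arXiv:2606.20476; A. Sen, M. Salzger and V. Vilasini, arXiv:2610.00494.
\item R.C. Tolman, {\em The Theory of the Relativity of Motion} (Berkeley, 1917), p.~54; G.A. Benford, D.L. Book and W.A. Newcomb, Phys. Rev. D {\bf 2} (1970) 263.
\item G. Modanese, arXiv:1304.5522; R.J. Nemiroff and D.M. Russell, arXiv:1505.07489.
\item E. Recami, {\em The Tolman ``Antitelephone'' Paradox: Its Solution by Tachyon Mechanics}, arXiv:hep-th/9508164. See also E. Recami, F. Fontana and R. Garavaglia, arXiv:0709.2453.
\item G.D. Maccarrone and E. Recami, Nuovo Cimento A {\bf 57} (1980) 85.
\item F.A.E. Pirani, Phys. Rev. D {\bf 1} (1970) 3224.
\item J.A. Parmentola and D.D.H. Yee, Phys. Rev. D {\bf 4} (1971) 1912; W.B. Rolnick, Phys. Rev. D {\bf 6} (1972) 2300. (The full texts of refs. 5--7 were not at hand. They are cited for credit, and no proof above depends on them.)
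\item See, e.g., S. Liberati, S. Sonego and M. Visser, Ann. Phys. {\bf 298} (2002) 167.
\item W. Fenchel, Math. Ann. {\bf 101} (1929) 238; R.A. Horn, Amer. Math. Monthly {\bf 78} (1971) 380.
\end{enumerate}

\end{document}
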